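# Elias ideals by colons and lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao characterized, by seven equivalent conditions, the $\mathfrak m$-primary ideals $I$ of a one-dimensional Cohen–Macaulay local ring with $\operatorname{type}(I)=\operatorname{type}(R/I)$. We give a simpler proof, in which every condition is a rewriting of the inclusion $I:\mathfrak m\subseteq R$. It uses one long exact sequence and additivity of length, and quotes no duality theorem. The same method gives direct proofs of Dao's two theorems on the Elias index.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Cohen–Macaulay local ring of dimension one, $Q$ is its total ring of fractions, and $\ell$ denotes length. For a finitely generated module $M\neq0$, put
$$\operatorname{type}(M)=\dim_k\operatorname{Ext}_R^{\dim M}(k,M).$$
**Colons are taken in $Q$** unless marked otherwise. Thus $A:B=\{q\in Q\mid qB\subseteq A\}$ and $A:_RB=(A:B)\cap R$.

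A *fractional ideal* is a finitely generated submodule of $Q$ containing a nonzerodivisor of $R$. A *canonical ideal* is a fractional ideal that is a canonical module. This includes every ideal isomorphic to a canonical module, since such an ideal is faithful. By definition, a canonical module is a maximal Cohen–Macaulay module of type one and finite injective dimension [BH, Definition 3.3.1]. We will not use the injective dimension.

The main theorem of [D] is the following.

**Theorem 1** (Dao [D, Theorem 1.2]). *Let $I$ be an $\mathfrak m$-primary ideal. Then $\operatorname{type}(I)\ge \operatorname{type}(R/I)$, and the following are equivalent.*

1. $\operatorname{type}(I)=\operatorname{type}(R/I)$.
2. $xI:_R\mathfrak m\subseteq xR$ *for every nonzerodivisor* $x\in\mathfrak m$.
3. $xI:_R\mathfrak m=x(I:_R\mathfrak m)$ *for every nonzerodivisor* $x\in\mathfrak m$.
4. $xI:_R\mathfrak m\subseteq xR$ *for some nonzerodivisor* $x\in\mathfrak m$.
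5. $xI:_R\mathfrak m=x(I:_R\mathfrak m)$ *for some nonzerodivisor* $x\in\mathfrak m$.
6. $I:\mathfrak m\subseteq R$.

*If $K$ is a canonical ideal, these are also equivalent to*

7. $K\subseteq\mathfrak m(K:I)$.

An ideal satisfying these conditions is called *Elias*.

### Previous work

The only complete proof I know is Dao's. It proves the equivalence of (1)–(5) by reducing modulo $x$ and introducing an auxiliary ideal. It then adds (6) through the identity $xI:_R\mathfrak m=x(I:\mathfrak m)$. For (7) it dualizes $0\to I\to R\to R/I\to0$ and computes both types a second time. That step is short on the page, but it rests on three results from the theory of canonical modules (see [BH, §3.3]):
$$\operatorname{Ext}^1_R(R/I,K)\cong\omega_{R/I},\qquad \mu(\omega_{R/I})=\operatorname{type}(R/I),\qquad \mu(\operatorname{Hom}_R(I,K))=\operatorname{type}(I).\tag{1.1}$$
Here $\mu$ is the minimal number of generators.

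Two partial arguments are also relevant. Elias [E, proof of Proposition 2.2] used the module $(I:\mathfrak m)/I$ when $R/I$ is Gorenstein. Bartels [B, Proposition 3.11] showed by a colon computation that $x\in\mathfrak m(xR:I)$ implies (6), and then appealed to Dao's theorem. We use both ideas, as well as Dao's identity.

### What is new

The contribution is the proof, which is simpler in three ways.

- The types are computed only once. There is no reduction modulo $x$ and no auxiliary ideal.
- One idea gives all the other equivalences. Conditions (2)–(5) are (6) multiplied by $x$, and (7) is (6) with $K:(-)$ applied.
- None of the results in (1.1) is used. They are replaced by the identity $K:(K:J)=J$. This identity is classical, and Herzog and Kunz take it as the definition of a canonical ideal [HK, Definition 2.4]. So that no work is hidden, we derive it from $\operatorname{type}(K)=1$ by a short length count of a classical kind.

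Section 2 is the entire proof. Section 3 gives new, direct arguments for the main steps of Dao's two index theorems.

## 2. Proof of Theorem 1

Products and colons of fractional ideals are fractional, and $A:BC=(A:B):C$. For fractional ideals $A,B$, clearing denominators gives a nonzerodivisor $x\in\mathfrak m$ with $xB\subseteq A$. In particular, $\ell(B/A)$ is finite when $A\subseteq B$.

A nonzerodivisor in $\mathfrak m$ kills $k$ and acts bijectively on $Q$, so $\operatorname{Ext}_R^i(k,Q)=0$ for all $i$. For a fractional ideal $J$, the sequence $0\to J\to Q\to Q/J\to0$ therefore gives $\operatorname{Ext}^1_R(k,J)\cong\operatorname{Hom}_R(k,Q/J)$. Hence
$$\operatorname{type}(J)=\ell\big((J:\mathfrak m)/J\big).\tag{2.1}$$

Put $L=I:\mathfrak m$. Condition (6) says that $L\subseteq R$.

**The inequality and condition (1).** The socle of $R/I$ is $(L\cap R)/I$. By (2.1),
$$\operatorname{type}(I)-\operatorname{type}(R/I)=\ell\big(L/(L\cap R)\big).$$
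This is nonnegative, and it vanishes exactly when $L\subseteq R$.

**Conditions (2)–(5).** Let $x\in\mathfrak m$ be any nonzerodivisor. Then $xI:\mathfrak m=xL\subseteq I\subseteq R$, so $xI:_R\mathfrak m=xL$. The conditions therefore read $xL\subseteq xR$ or $xL=x(L\cap R)$. After cancelling $x$, each says that $L\subseteq R$.

**Condition (7).** Write $J^*=K:J$. By the lemma below, $J\mapsto J^*$ is an inclusion-reversing involution on fractional ideals. Since
$$(\mathfrak mI^*)^*=I^{**}:\mathfrak m=L,$$
we have $L^*=\mathfrak mI^*$. So $L\subseteq R$ if and only if $R^*\subseteq L^*$, that is, $K\subseteq\mathfrak m(K:I)$. $\square$

**Lemma.** *If $K$ is a fractional ideal of type one, then $J^{**}=J$ for every fractional ideal $J$.*

*Proof.* We claim that $\ell(A^*/B^*)\le\ell(B/A)$ for fractional ideals $A\subseteq B$. By passing along a composition series, we may assume that $B=A+Rb$ with $\mathfrak mb\subseteq A$. Multiplication by $b$ then embeds $A^*/B^*$ in $(K:\mathfrak m)/K$, which has length one by (2.1). This proves the claim.

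Choose a nonzerodivisor $x$ with $C:=xK\subseteq J$. Since $x^{-1}\in C^*$, we have $C^{**}\subseteq xK$, so $C^{**}=C$. Applying the claim twice gives
$$\ell(J^{**}/C)\le\ell(C^*/J^*)\le\ell(J/C).$$
Since $J\subseteq J^{**}$, it follows that $J=J^{**}$. $\square$

## 3. The index theorems

Let $e$ be the multiplicity of $R$, so that $e=\mu(\mathfrak m^s)$ for large $s$. Following [D], define
$$\begin{aligned}
\operatorname{eli}(R)&=\min\{s\ge1\mid \mathfrak m^s\text{ is Elias}\},\\
\operatorname{gll}(R)&=\min\{s\ge1\mid \mathfrak m^s\subseteq yR\text{ for some }y\in\mathfrak m\},\\
\operatorname{ulr}(R)&=\min\{s\ge0\mid \mu(\mathfrak m^s)=e\}.
\end{aligned}$$

Dao's proofs of the next two theorems pass through a structure result for $\mathfrak m$-full Elias ideals [D, Proposition 2.5]. We work directly with (6) and (7), and use two textbook facts.

- If $k$ is infinite, there is $x\in\mathfrak m$ with $\mathfrak m^{s+1}=x\mathfrak m^s$ for all large $s$ [HS, Proposition 8.3.7 and Corollary 8.3.9].
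- An invertible ideal of a semilocal ring is principal [BH, Lemma 1.4.4].

An element $x$ as in the first fact is a nonzerodivisor. Computing $\ell(R/x\mathfrak m^s)$ in two ways gives $\ell(\mathfrak m^s/x\mathfrak m^s)=\ell(R/xR)$ for every $s\ge0$. Taking $s$ large shows that this common value is $e$. Thus
$$\ell(R/xR)=e,\qquad\text{and}\qquad \mu(\mathfrak m^s)=e\iff\mathfrak m^{s+1}=x\mathfrak m^s.\tag{3.1}$$

**Theorem 2** (Dao [D, Theorem 3.2]).

(a) $\operatorname{eli}(R)\le\operatorname{gll}(R)$.

(b) *If $k$ is infinite, then* $\operatorname{gll}(R)\le\operatorname{ulr}(R)+1$.

(c) *If $k$ is infinite and $\operatorname{gr}_{\mathfrak m}(R)$ is Cohen–Macaulay, then* $\operatorname{eli}(R)=\operatorname{gll}(R)=\operatorname{ulr}(R)+1$.

*Proof.* (a) If $\mathfrak m^s\subseteq yR$ with $y\in\mathfrak m$, then $y$ is a nonzerodivisor and $\mathfrak m^s:\mathfrak m\subseteq yR:yR=R$. Apply (6).

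(b) Put $u=\operatorname{ulr}(R)$. By (3.1), $\mathfrak m^{u+1}=x\mathfrak m^u\subseteq xR$.

(c) Suppose that $s=\operatorname{eli}(R)\le u$. Then $u\ge1$ and $\mathfrak m^u:\mathfrak m\subseteq\mathfrak m^s:\mathfrak m\subseteq R$. An element of $\mathfrak m^u:\mathfrak m$ outside $\mathfrak m^{u-1}$ would have a nonzero initial form killed by all forms of positive degree. This is impossible because $\operatorname{gr}_{\mathfrak m}(R)$ has depth one. So $\mathfrak m^u:\mathfrak m=\mathfrak m^{u-1}$, and
$$\mathfrak m^u\subseteq\mathfrak m^{u+1}:\mathfrak m=x(\mathfrak m^u:\mathfrak m)=x\mathfrak m^{u-1}.$$
By (3.1), this contradicts the minimality of $u$. Hence $\operatorname{eli}(R)\ge u+1$, and (a) and (b) finish the proof. $\square$

The proof of (c) uses the Cohen–Macaulay hypothesis on $\operatorname{gr}_{\mathfrak m}(R)$ only through the single equality $\mathfrak m^u:_R\mathfrak m=\mathfrak m^{u-1}$.

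**Theorem 3** (Dao [D, Theorem 3.3]).

(a) $\operatorname{eli}(R)=1$ *if and only if $R$ is regular.*

(b) *If $R$ is Gorenstein, then $\operatorname{eli}(R)=2$ if and only if $e=2$.*

(c) *Let $(A,\mathfrak n)$ be a one-dimensional Gorenstein local ring, and suppose that $R=\mathfrak n:_{Q(A)}\mathfrak n$ is local. Then $\operatorname{eli}(R)\le2$.*

*Proof.* We start with a standard observation. Suppose $R$ is not regular. No $q\in Q$ satisfies $q\mathfrak m=R$, since $\mathfrak m$ is not principal. So $R:\mathfrak m$ equals the ring $B=\mathfrak m:\mathfrak m$, and (2.1) gives
$$\ell(B/\mathfrak m)=\ell(B/R)+1=\operatorname{type}(R)+1.\tag{3.2}$$

(a) If $R$ is regular, then $\operatorname{eli}(R)\le\operatorname{gll}(R)=1$. Otherwise $\ell(B/R)=\operatorname{type}(R)\geq1$, so $\mathfrak m$ fails (6).

(b) Suppose that $\operatorname{eli}(R)=2$. Then $R$ is not regular, so $R:\mathfrak m^2=(R:\mathfrak m):\mathfrak m=B:\mathfrak m$. Condition (7), with $K=R$ and $I=\mathfrak m^2$, now reads
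$$1\in\mathfrak m(B:\mathfrak m).$$
This says that $\mathfrak m$ is an invertible ideal of $B$. The ring $B$ is finite over $R$, hence semilocal, so $\mathfrak m=yB$ for a nonzerodivisor $y$. For every $n\ge1$,
$$\mathfrak m^n/\mathfrak m^{n+1}=y^nB/y^{n+1}B\cong B/\mathfrak m.$$
This has length two by (3.2), so $e=2$.

For the easy converse we follow Dao. The flat extension $R\to R[t]_{\mathfrak mR[t]}$ preserves types and multiplicity, so we may assume that $k$ is infinite. If $e=2$, then $\ell(R/xR)=2$ by (3.1), so $\mathfrak m^2\subseteq xR$. Theorem 2(a) gives $\operatorname{eli}(R)\le2$, and equality holds because $R$ is not regular.

(c) The ring $R$ is finite and birational over $A$. It is therefore Cohen–Macaulay of dimension one, with $Q=Q(A)$. If $A$ is regular, then $R=A$ and (a) applies. Otherwise, (3.2) applied to $A$ gives $\ell_R(R/\mathfrak n)\le\ell_A(R/\mathfrak n)=2$. Hence $\mathfrak m^2\subseteq\mathfrak n\subseteq\mathfrak m$, and
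$$\mathfrak m^2:\mathfrak m\subseteq\mathfrak n:\mathfrak n=R.$$
By (6), $\mathfrak m^2$ is Elias. $\square$

For comparison, Dao's proof of the forward implication in (b) enlarges the residue field and varies a general reduction to show that all Ulrich ideals lie in $\mathfrak m^2$. It then derives a contradiction from a maximal Ulrich ideal, using $\mathfrak m$-fullness. His proof of (c) first identifies $\mathfrak n$ with the canonical module of $R$. None of these steps is needed above.
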